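\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\empt}{\varnothing}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Extending the 3-Decomposition Theorem\\ to graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every finite connected loopless multigraph decomposes into a
spanning tree, an even subgraph, and a forest in such a way that each leaf of
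the tree meets at most one edge of the forest. The cubic case is the
$3$-Decomposition Conjecture, recently proved by Ma. Our theorem follows from a
form of the $2$-Decomposition Conjecture with no hypothesis on the degrees: a
connected graph in which every cycle is separating has a spanning tree whose
leaves all have degree at most two in the graph. The main step is to show that
$2$-connected graphs of this kind satisfy a Tutte-type factor condition with
strict inequality. We also give a second decomposition whose forest has maximum
degree at most $\lceil\Delta/2\rceil$, which is best possible for every even
maximum degree~$\Delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every connected graph can be split into a spanning tree, an even subgraph, and a
forest: choose the tree, and remove cycles from its complement for as long as
possible. We call an edge partition of this kind a \emph{decomposition} and write
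it as $(T,C,F)$, where $T$ is the spanning tree, $C$ has all degrees even, and
$F$ is the forest. The problem is to make $F$ as simple as possible. Graphs are
finite and loopless throughout, and parallel edges are allowed.

For cubic graphs, the $3$-Decomposition Conjecture of
Hoffmann-Ostenhof~\cite{HO} predicted that $F$ can be a matching. This was
confirmed by Ma in 2026.

\begin{theorem}[Ma~\cite{Ma}]\label{thm:ma}
Every connected cubic graph has a decomposition $(T,C,F)$ in which $F$ is a
matching.
\end{theorem}

Earlier work had dealt with special classes, notably planar
graphs~\cite{HKO,OY}, or had allowed paths with two edges as components
of~$F$~\cite{FZ,LC}; see~\cite{Ma} for a fuller account. For graphs of arbitrary
degree, the closest result is that of Lyngsie and Merker~\cite{LM}, who showed
that $F$ can always be a star forest. Their theorem allows a vertex of degree $d$
to be a leaf of $T$ with its other $d-1$ edges in~$F$. In a cubic graph, such
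vertices are exactly what Theorem~\ref{thm:ma} eliminates. Lyngsie and Merker also
showed that a matching does not suffice for $r$-regular graphs when $r\ge4$.

We eliminate these vertices in every graph.

\begin{theorem}\label{thm:main}
Every connected graph $G$ has a decomposition $(T,C,F)$ in which each leaf of $T$
is incident with at most one edge of $F$. In particular,
\[
  d_F(v)\le\max\{1,\,d_G(v)-2\}\qquad\text{for every }v\in V(G).
\]
Moreover, $C$ can be chosen to contain any prescribed even subgraph $C_0$ for
which $G-E(C_0)$ is connected.
\end{theorem}

Theorem~\ref{thm:ma} is the cubic case, and it is not used in our proof.

A cycle $Z$ of a connected graph $G$ is \emph{separating} if $G-E(Z)$ is
disconnected. Following~\cite{LM}, we call a connected graph \emph{fragile} if it
has no non-separating cycle. Theorem~\ref{thm:ma} is equivalent to the
$2$-Decomposition Conjecture (see~\cite{HKO}), which amounts to saying that a
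fragile graph of maximum degree at most three has a spanning tree with no leaf at
a vertex of degree three. Call a vertex of degree at most two a \emph{terminal}.
Our main technical result removes the bound on the maximum degree.

\begin{theorem}\label{thm:fragile}
Every fragile graph $G$ has a spanning tree all of whose leaves are terminals
of~$G$.
\end{theorem}

At vertices of large degree, a different and elementary choice of the tree gives
a smaller bound on $d_F$.

\begin{theorem}\label{thm:half}
Every connected graph $G$ has a decomposition $(T,C,F)$ such that
$d_F(v)\le d_T(v)+1$, and hence $d_F(v)\le\lceil d_G(v)/2\rceil$, for every
vertex~$v$.
\end{theorem}

Let $m(\Delta)$ be the least integer $m$ such that every connected graph of
maximum degree at most $\Delta$ has a decomposition whose forest has maximum
degree at most~$m$.

\begin{corollary}\label{cor:extremal}
For every $\Delta\ge3$,
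\[
  \lfloor\Delta/2\rfloor\le m(\Delta)\le\min\{\Delta-2,\ \lceil\Delta/2\rceil\}.
\]
The lower bound holds even for simple $\Delta$-regular graphs. In particular,
$m(\Delta)=\lfloor\Delta/2\rfloor$ when $\Delta=3$ or $\Delta$ is even.
\end{corollary}

For odd $\Delta\ge5$ the two bounds differ by one, and we have not closed this
gap.

The outline of our proof of Theorem~\ref{thm:fragile} comes from~\cite{Ma}. A tree
is made to reach the terminals one after another, while the vertices outside it
stay covered by a subgraph of maximum degree two. When all terminals have been
reached, only cycles can remain, and a theorem of Borse and Waphare excludes
them. Ma obtains the covering subgraphs from perfect matchings of bridgeless
cubic graphs, and needs fragility only at the end. For larger degrees,
connectivity does not supply such subgraphs: $K_{3,4}$ is $3$-connected and has no
$2$-factor. Our new ingredient is that fragility itself supplies them. We turn any
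obstruction in Lov\'asz's factor theorem into a non-separating cycle, and we do the
same for any nontrivial case of equality. The resulting spare unit is what allows
the tree to grow.

Section~\ref{sec:prelim} states the two known results that we use.
Theorem~\ref{thm:fragile} is proved in Section~\ref{sec:fragile}.
Section~\ref{sec:decomp} contains the proofs of Theorems~\ref{thm:main}
and~\ref{thm:half} and of Corollary~\ref{cor:extremal}, and
Section~\ref{sec:remarks} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Two parallel edges count as a cycle. For a set $E'$ of edges, $G-E'$ retains all
vertices of $G$. For disjoint vertex sets or subgraphs $A$ and $B$, we write
$e(A,B)$ for the number of edges between them. A graph is \emph{$2$-connected} if
it is connected, has at least three vertices, and has no cut vertex; such a graph
has no bridge. For a function $f$ on vertices, $f(A)$ denotes $\sum_{v\in A}f(v)$.

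\begin{theorem}[Lov\'asz~\cite{Lo70}]\label{thm:lovasz}
Let $K$ be a graph, and let $g,f$ be integer functions on $V(K)$ with
$0\le g\le f$. Then $K$ has a spanning subgraph $P$ with
$g(v)\le d_P(v)\le f(v)$ for all $v$ if and only if
\begin{equation}\label{eq:lovasz}
  \kappa(S,U):=f(S)+\sum_{v\in U}\bigl(d_{K-S}(v)-g(v)\bigr)-q_K(S,U)\ge0
\end{equation}
for all disjoint $S,U\subseteq V(K)$. Here $q_K(S,U)$ is the number of components
$D$ of $K-(S\cup U)$ such that $g=f$ on $V(D)$ and $f(V(D))+e(D,U)$ is odd.
\end{theorem}

It is enough to check \eqref{eq:lovasz} when $g$ is positive on $U$. Indeed,
removing from $U$ a vertex $v$ with $g(v)=0$ lowers the sum by $d_{K-S}(v)$ and
lowers $q_K$ by at most that amount, so it does not increase~$\kappa$.

The second result is a form of a theorem of Borse and Waphare. Since we need it in
the presence of parallel edges, we give a proof, by the usual argument of
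maximizing one component.

\begin{theorem}[Borse--Waphare~\cite{BW}]\label{thm:bw}
Let $G$ be a connected graph, and let $Q$ be a nonempty connected subgraph
containing all terminals of $G$. If $G-E(Q)$ contains a cycle, then $G$ has a
non-separating cycle.
\end{theorem}

\begin{proof}
Among the cycles $Z$ of $G-E(Q)$, choose one for which the component $R$ of
$G-E(Z)$ containing $Q$ has the most edges. As $G$ is connected, $R$ contains a
vertex $z$ of~$Z$.

Suppose that $G-E(Z)$ has another component $D$. The vertices of $D$ have degree at
least three in $G$, so $D$ has an edge. If $D$ contains a cycle, call it $Z'$.
Otherwise $D$ is a tree with two distinct leaves $x,y$, and both lie on $Z$. The
$x$--$y$ path in $D$ and the $x$--$y$ arc of $Z$ avoiding $z$ are edge-disjoint, so
their union contains a cycle~$Z'$. In both cases $Z'$ uses no edge of $R$ and no
edge of $Z$ at $z$. The component of $G-E(Z')$ containing $Q$ therefore has more
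edges than $R$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:fragile}}\label{sec:fragile}

We begin with a lemma on bipartite graphs. It is used in
Section~\ref{sec:inequality} to prove a strict form of Lov\'asz's condition, from
which the step that enlarges the tree is derived in Section~\ref{sec:extend}.

\subsection{A counting lemma}

The count below adapts the proof of Gallai's identity between matchings and edge
covers~\cite{Ga}, in the form familiar from matroid matching~\cite{Lo80}.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a bipartite graph with classes $U_0$ and $Y$ and with $c$
components, in which every vertex of $U_0$ has degree one, two, or three. Let
$\Gamma'$ be a spanning subgraph of $\Gamma$ with
\[
  \sum_{u\in U_0}\bigl(d_{\Gamma'}(u)-1\bigr)>2(\abs{Y}-c).
\]
Then $\Gamma'$ has a cycle whose set $U_1$ of vertices in $U_0$ has the following
property: any two vertices of $Y$ in the same component of $\Gamma$ are in the same
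component of $\Gamma-U_1$.
\end{lemma}

\begin{proof}
For $u\in U_0$ put $w(u)=\max\{d_{\Gamma'}(u)-1,0\}$. Then $w(u)\le2$ and
$w(U_0)>2(\abs{Y}-c)$. Call a set $A\subseteq U_0$ \emph{acyclic} if
$\Gamma'[A\cup Y]$ is a forest, and choose an acyclic set $A$ with $w(A)$ maximum.
Exactly $\abs{Y}-w(A)$ components of this forest meet $Y$. Hence $\Gamma[A\cup Y]$
has at most $\abs{Y}-w(A)$ components.

If an induced subgraph of $\Gamma$ contains $Y$ and has more than $c$ components,
then some vertex of $U_0$ outside it has neighbours in two of these components.
Adding such vertices one at a time, we find $B\subseteq U_0\setminus A$ such that
$\Gamma[A\cup B\cup Y]$ has $c$ components and
\[
  \abs{B}\le\abs{Y}-w(A)-c .
\]
The remaining set $R=U_0\setminus(A\cup B)$ satisfies
\[
  w(R)>2(\abs{Y}-c)-w(A)-2\bigl(\abs{Y}-w(A)-c\bigr)=w(A).
\]
So $R$ is not acyclic. Any cycle of $\Gamma'[R\cup Y]$ has the required property,
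because $\Gamma-R$ and $\Gamma$ partition $Y$ into the same classes.
\end{proof}

\subsection{The factor inequality}\label{sec:inequality}

In this subsection and the next, $G$ is a $2$-connected fragile graph and $X$ is
its set of terminals. Since $G$ contains a cycle, Theorem~\ref{thm:bw} with $Q$ a
single vertex shows that $\abs{X}\ge2$.

Let $S,U\subseteq V(G)$ be disjoint, with $U\cap X=\empt$. Call a component $D$ of
$G-(S\cup U)$ \emph{odd} if it contains no terminal and $e(D,U)$ is odd. Let
$q(S,U)$ be the number of odd components, and put
\[
  \eta(S,U)=2\abs{S}+\sum_{v\in U}\bigl(d_{G-S}(v)-2\bigr)-q(S,U).
\]

\begin{proposition}\label{prop:strict}
If $S\cup U\ne\empt$, then $\eta(S,U)\ge1$.
\end{proposition}

\begin{proof}
Suppose first that $S=\empt$. As $G$ has no bridge, each odd component sends at
least three edges to $U$. Some further component contains a terminal, and it also
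sends an edge to $U$. Thus $\sum_{v\in U}d_G(v)>3q(\empt,U)$. Since $d-2\ge d/3$ for
$d\ge3$, we obtain $\eta(\empt,U)>0$.

Now let $S\ne\empt$, and suppose for a contradiction that $\eta(S,U)\le0$. We
construct a cycle $Z$ and a connected subgraph $Q$ that contains $X$ and is
edge-disjoint from~$Z$.

\medskip\noindent
\emph{Step 1: nodes and legs.}
We define disjoint connected subgraphs of $G-U$, called \emph{nodes}, and paths
that start in $U$ and end in a node, called \emph{legs}. Each vertex of $S$ is a
node, and each edge from $U$ to $S$ is a leg. Further nodes and legs come from three
types of components $D$ of $G-(S\cup U)$.
\begin{enumerate}[(1)]
\item \emph{$D$ is odd and has an edge to $S$.} Choose one path from $U$ to $S$
  whose interior is nonempty and lies in $D$, and make it a leg.
\item \emph{$D$ is odd and has no edge to $S$.} As $G$ has no bridge, we can choose
  three edges from $U$ to $D$. Let $x_1,x_2,x_3$ be their ends in $D$, not
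  necessarily distinct. A spanning tree of $D$ has a vertex $y$ such that its paths
  from $x_1,x_2,x_3$ to $y$ pairwise meet only in $y$. Make $y$ a node, and extend
  the three edges along these paths to three legs.
\item \emph{$D$ contains a terminal and has no edge to $S$.} Since $S\ne\empt$ and
  $G$ is $2$-connected, $D$ has two distinct neighbours in $U$. Make the whole of
  $D$ a node, and take one edge to $D$ from each of these two neighbours as a leg.
\end{enumerate}
Other components contribute nothing. The legs are edge-disjoint, and an interior
vertex of a leg lies in no other leg and in no node.

Let $Y$ be the set of nodes, and let $n_i$ be the number of components of
type~$(i)$. For $v\in U$, let $\ell(v)$ be the number of legs starting at $v$, and put
$z(v)=d_G(v)-\ell(v)$. Then
\[
  \abs{Y}=\abs{S}+n_2+n_3,\qquad q(S,U)=n_1+n_2,
\]
and, as every edge from $U$ to $S$ is a leg,
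\[
  \sum_{v\in U}d_{G-S}(v)=\sum_{v\in U}z(v)+n_1+3n_2+2n_3 .
\]
Together these give
\begin{equation}\label{eq:eta}
  \eta(S,U)=2\abs{Y}-\sum_{v\in U}\bigl(2-z(v)\bigr).
\end{equation}
We have $z(v)\ge0$, and $z(v)\ge3-\ell(v)$ because $v$ is not a terminal. Therefore
\begin{equation}\label{eq:legs}
  2-z(v)\le\min\{\ell(v),3\}-1 .
\end{equation}

At every $v$ with $\ell(v)>3$, discard all but three legs; from now on, ``leg''
means a leg that was kept. Let $U_0$ be the set of vertices at which a leg starts.
Let $\Gamma$ be the bipartite graph with classes $U_0$ and $Y$ that has one edge for
each leg, joining its first vertex to the node in which it ends. By \eqref{eq:eta},
\eqref{eq:legs}, and our assumption,
\begin{equation}\label{eq:dense}
  \sum_{u\in U_0}\bigl(d_\Gamma(u)-1\bigr)\ge2\abs{Y}.
\end{equation}

\medskip\noindent
\emph{Step 2: joining the components.}
Let $L\subseteq G$ be the union of all nodes and legs. Its components correspond to
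those of $\Gamma$; let $c$ be their number. There is a family $\mathcal P$ of at most
$c-1$ paths in $G$ whose union with $L$ is connected, such that each path has no edge
in $L$ and meets $V(L)$ exactly in its two ends. To find it, as long as the union
built so far is disconnected, add a shortest path from the vertices of $L$ in one of
its components to the other vertices of~$L$.

For each end of a path of $\mathcal P$ that does not lie in a node, \emph{mark} one
leg containing that end. At most $2(c-1)$ legs are marked. Let $\Gamma'$ be the
spanning subgraph of $\Gamma$ formed by the unmarked legs. By \eqref{eq:dense},
\[
  \sum_{u\in U_0}\bigl(d_{\Gamma'}(u)-1\bigr)\ge2\abs{Y}-2(c-1)>2(\abs{Y}-c).
\]

\medskip\noindent
\emph{Step 3: the cycle.}
Take a cycle $Z'$ of $\Gamma'$ and the set $U_1=V(Z')\cap U_0$ given by
Lemma~\ref{lem:count}. We claim that $Z'$ contains no node $D$ of type~(3). Such a
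node has at most two legs, and they start at distinct vertices. If $D$ were on $Z'$,
it would be isolated in $\Gamma-U_1$. Moreover, $Z'$ would have length at least four,
so it would contain a second node. The two nodes would lie in one component of
$\Gamma$ but in different components of $\Gamma-U_1$, contrary to the lemma.

Thus every node on $Z'$ is a single vertex of $G$, and the legs corresponding to the
edges of $Z'$ form a cycle $Z$ of~$G$.

\medskip\noindent
\emph{Step 4: the connected subgraph.}
Let $L^*\subseteq L$ be the union of all nodes, all legs starting in
$U_0\setminus U_1$, and all marked legs. By Lemma~\ref{lem:count}, and because every
leg ends in a node, the part of $L^*$ in each component of $L$ is connected. By the
marking, $L^*$ contains the ends of all paths of $\mathcal P$. Hence the union of
$L^*$ with these paths is connected. To this union add each component of
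$G-(S\cup U)$ that contains a terminal and has an edge to $S$, together with one such
edge. Call the resulting connected graph~$Q$.

Every terminal lies in $S$, in a node of type~(3), or in one of the components just
added. So $X\subseteq V(Q)$. The cycle $Z$ consists of unmarked legs starting in
$U_1$, and thus has no edge in $L^*$. The other edges of $Q$ lie in no leg at all.
Hence $Z$ is a cycle of $G-E(Q)$, and Theorem~\ref{thm:bw} contradicts the fragility
of~$G$.
\end{proof}

\subsection{Reaching a new terminal}\label{sec:extend}

For $W\subseteq V(G)$, a \emph{cover} of $G-W$ is a spanning subgraph of $G-W$ in
which every vertex outside $X$ has degree exactly two. If $W=V(G)$, the empty graph
is a cover.

\begin{lemma}\label{lem:extend}
Let $W\subseteq V(G)$ be nonempty, with $X\not\subseteq W$. Assume that $G-W$ has a
cover, or that $W$ consists of a single terminal. Then there is a path $R$ from $W$
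to a terminal outside $W$, meeting $W$ only in its first vertex, such that
$G-(W\cup V(R))$ has a cover.
\end{lemma}

\begin{proof}
Obtain $K$ from $G$ by identifying $W$ to a single vertex $r$, deleting loops and
keeping parallel edges. Define
\[
  (g(v),f(v))=
  \begin{cases}
    (1,1)&\text{if }v=r,\\
    (0,2)&\text{if }v\in X\setminus W,\\
    (2,2)&\text{otherwise.}
  \end{cases}
\]
It suffices to find a spanning subgraph $P$ of $K$ with $g\le d_P\le f$. Indeed, the
component of $P$ containing $r$ is then a path from $r$ to a vertex of
$X\setminus W$. Its edges form the required path $R$ in $G$, and the other components
of $P$ form the required cover.

Suppose that $P$ does not exist. By Theorem~\ref{thm:lovasz} and the remark after it,
$\kappa(S,U)\le-1$ for some disjoint $S,U\subseteq V(K)$ with
$U\cap(X\setminus W)=\empt$.

First let $r\in S$. Then $\kappa(S,U)-1$ is the value of the expression in
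\eqref{eq:lovasz} for the graph $G-W$ and the pair $(S\setminus\{r\},U)$. If $G-W$ has
a cover, this value is nonnegative. If instead $W$ is a single terminal, then $K=G$
and $\kappa(S,U)=\eta(S,U)-1\ge0$ by Proposition~\ref{prop:strict}. Both conclusions
contradict the choice of $S$ and~$U$.

Hence $r\notin S$. Put $U'=U\setminus\{r\}$, and note that $d_{K-S}(v)=d_{G-S}(v)$ for
$v\in U'$. We claim that
\begin{equation}\label{eq:compare}
  \eta(S,U')\le\kappa(S,U)+1 .
\end{equation}
If $r\notin U$, every component counted by $q_K(S,U)$ that does not contain $r$ is an
odd component of $G-(S\cup U')$. So $q(S,U')\ge q_K(S,U)-1$, which gives
\eqref{eq:compare}. If $r\in U$, every component counted by $q_K(S,U)$ that has no
edge to $r$ is an odd component of $G-(S\cup U')$. So
$q(S,U')\ge q_K(S,U)-d_{K-S}(r)$. As $r$ contributes $d_{K-S}(r)-1$ to the sum in
\eqref{eq:lovasz}, we again obtain \eqref{eq:compare}.

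It follows that $\eta(S,U')\le0$, and Proposition~\ref{prop:strict} forces
$S=U'=\empt$. Now $K$ is connected and has a vertex with $g<f$, so
$\kappa(\empt,\empt)=0$. Likewise, $K-r$ has at most $d_K(r)$ components, one of which
has a vertex with $g<f$. Thus
\[
  \kappa(\empt,\{r\})=d_K(r)-1-q_K(\empt,\{r\})\ge0 .
\]
This excludes both remaining choices of $U$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:fragile}]
We use induction on $\abs{V(G)}$. A fragile graph on at most two vertices has at
most two edges, so all its vertices are terminals.

Suppose that $G$ has a cut vertex $v$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$
are connected, have at least two vertices each, and share only $v$. A non-separating
cycle of $G_i$ would be non-separating in $G$, so both graphs are fragile. Take the
union of the two trees given by induction. The vertex $v$ is not a leaf of this
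spanning tree, and every other vertex has the same degree in $G$ as in the graph
$G_i$ containing it. Hence all leaves are terminals of~$G$.

It remains to treat a $2$-connected graph $G$. Recall that its set $X$ of terminals
has at least two elements. Lemma~\ref{lem:extend}, applied to a single terminal,
gives a path between two terminals whose deletion leaves a graph with a cover. We may
therefore choose a tree $Q\subseteq G$ with at least one edge such that
\begin{enumerate}[(i)]
\item every leaf of $Q$ is in $X$, and
\item $G-V(Q)$ has a cover,
\end{enumerate}
and, subject to this, with as many vertices as possible.

If some terminal lay outside $Q$, Lemma~\ref{lem:extend} with $W=V(Q)$ would give a
path $R$ such that $Q\cup R$ is a larger tree satisfying (i) and~(ii). So
$X\subseteq V(Q)$, and a cover of $G-V(Q)$ is $2$-regular. By Theorem~\ref{thm:bw} it
contains no cycle, so it has no vertices. Thus $Q$ is a spanning tree.
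\end{proof}

\section{Proofs of the decomposition theorems}\label{sec:decomp}

Both theorems use the standard passage to a fragile subgraph~\cite{HKO,LM}.

\begin{lemma}\label{lem:reduce}
Let $C_0$ be an even subgraph of $G$, possibly empty, such that $G-E(C_0)$ is
connected. Then $G$ has an even subgraph $C\supseteq C_0$ such that $H=G-E(C)$ is
fragile. For every spanning tree $T$ of $H$, the triple $(T,C,H-E(T))$ is a
decomposition of~$G$.
\end{lemma}

\begin{proof}
Choose an even subgraph $C\supseteq C_0$ with the most edges subject to $H$ being
connected. A non-separating cycle of $H$ could be added to $C$, so $H$ is fragile.
A cycle of $H-E(T)$ would be non-separating in $H$, so $H-E(T)$ is a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ and $H$ from Lemma~\ref{lem:reduce}, let $T$ be the spanning tree of $H$
given by Theorem~\ref{thm:fragile}, and put $F=H-E(T)$. A leaf $v$ of $T$ has
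$d_H(v)\le2$, and so $d_F(v)\le1$. A vertex with $d_T(v)\ge2$ has
$d_F(v)\le d_G(v)-2$.
\end{proof}

The next proof combines two standard devices, a degeneracy ordering and a balanced
orientation.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Take $C$ and $H$ from Lemma~\ref{lem:reduce}. By Theorem~\ref{thm:bw}, a connected
subgraph of $H$ with minimum degree at least three would have a non-separating cycle,
and this cycle would be non-separating in $H$ as well. So every nonempty subgraph of
$H$ has a vertex of degree at most two. We can therefore order $V(H)$ so that each
vertex has at most two edges to earlier vertices. Call these its \emph{back edges}.

Form an auxiliary graph $J$ on $V(H)$, in which loops are permitted: for each vertex
$v$ with two back edges $va$ and $vb$, add an edge $ab$. Orient $J$ so that indegree
and outdegree differ by at most one at every vertex. This can be done by joining the
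odd-degree vertices to a new vertex and following an Euler tour of each component.
If the edge belonging to $v$ is directed from $a$ to $b$, colour $vb$ red; when $a=b$,
colour exactly one of the two back edges red. Colour all other edges of $H$ blue.

Each vertex has at most one blue back edge, so the blue edges form a forest. Fix a
vertex $x$. Among its back edges there are at least as many blue edges as red ones.
Among its other edges, the number of red ones is the indegree of $x$ in $J$, and the
number of blue ones is at least the outdegree. So the red degree of $x$ exceeds its
blue degree by at most one. Extend the blue forest to a spanning tree $T$ of $H$, and
put $F=H-E(T)$. Then $d_F(x)\le d_T(x)+1$, whence $2d_F(x)\le d_G(x)+1$.
\end{proof}

For the lower bound we imitate terminals by attaching graphs at cut vertices, in the
manner of the regular examples of Lyngsie and Merker~\cite{LM}.

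\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
The upper bound follows from Theorems~\ref{thm:main} and~\ref{thm:half}.

From $K_{\Delta+2}$ delete the edges of a path on $\Delta$ vertices and the edge
between the other two vertices. Join a new vertex $x$ to the $\Delta-2$ interior
vertices of the path. In the resulting connected simple graph, $x$ has degree
$\Delta-2$ and all other vertices have degree $\Delta$. Attach a copy of this graph to
each degree-two vertex of $K_{2,\Delta}$, identifying that vertex with~$x$. We obtain
a connected simple $\Delta$-regular graph in which $K_{2,\Delta}$ is a block $B$.

In any decomposition $(T,C,F)$, the edges of $T$ in $B$ form a spanning tree of $B$.
The graph $C$ is an edge-disjoint union of cycles, each lying in one block, and every
cycle of $B$ is separating. So $C$ has no edge in $B$. Hence $F$ has
$2\Delta-(\Delta+1)=\Delta-1$ edges in $B$. One of the two vertices in the smaller
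class of $B$ meets at least $\lceil(\Delta-1)/2\rceil=\lfloor\Delta/2\rfloor$ of them.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:half} can we also require $F$
to be a star forest. To see this, attach a copy of $K_{2,4}$ to each vertex of a
triangle, by one of its two vertices of degree four. The graph is fragile, so $C$ is
empty. Each copy contains three edges of $F$, and either theorem allows at most two of
them at the unattached vertex of degree four. So each vertex of the triangle meets an
edge of $F$ in its copy. As the triangle also contains an edge of $F$, there is a path
with three edges in~$F$.

The natural common strengthening of the two theorems is the following statement, which
we have been unable to prove or disprove.

\begin{conjecture}\label{conj:half}
Every connected graph has a decomposition $(T,C,F)$ with $d_F(v)\le d_T(v)$ for every
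vertex~$v$.
\end{conjecture}

The decomposition of Theorem~\ref{thm:main} satisfies this inequality at every vertex
of degree at most four, so the conjecture holds for $\Delta\le4$. The decomposition of
Theorem~\ref{thm:half} satisfies it everywhere up to an additive error of one. The
conjecture would give $m(\Delta)=\lfloor\Delta/2\rfloor$ for all $\Delta\ge3$.

Ma~\cite{Ma} asked which connectivity assumptions allow $F$ to be a matching in an
$r$-regular graph. For $r\ge8$, it is not enough that the graph be simple and
$2$-connected. Subdivide each edge of the $r$-dimensional cube, which has $N=2^r$
vertices, and pair up the new vertices. For each pair $x,x'$, add $r-2$ copies of
$K_{r+1}$ minus an edge $ab$, each attached by the edges $xa$ and $x'b$. The result is
simple, $2$-connected, and $r$-regular.

In a decomposition of this graph, $C$ avoids every $2$-edge-cut, so it contains both
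halves or neither half of each subdivided edge. Since $T$ is connected and spanning,
$C$ avoids at least one subdivided edge from each pair. Choose one such edge per pair.
These $p=rN/4$ subdivided edges form a subgraph of $T\cup F$ with $2p$ edges and at most
$N+p$ vertices, so at least $p-N+1>N$ of its edges are in $F$. Each of them meets one
of the $N$ vertices of the cube, and so $F$ is not a matching.

\begin{question}
Does every $3$-connected simple regular graph have a decomposition $(T,C,F)$ in which
$F$ is a matching?
\end{question}

\begin{thebibliography}{99}

\bibitem{BW}
Y.~M. Borse and B.~N. Waphare,
\emph{Removable cycles avoiding two connected subgraphs},
ISRN Discrete Math. \textbf{2013} (2013), Article ID 164535.

\bibitem{FZ}
G.~Fan and C.~Zhou,
\emph{Hoffmann-Ostenhof's 3-decomposition conjecture},
Discrete Math. \textbf{348} (2025), Article 114454.

\bibitem{Ga}
T.~Gallai,
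\emph{\"Uber extreme Punkt- und Kantenmengen},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{2} (1959), 133--138.

\bibitem{HO}
A.~Hoffmann-Ostenhof,
\emph{Nowhere-zero flows and structures in cubic graphs},
Ph.D. thesis, University of Vienna, 2011.

\bibitem{HKO}
A.~Hoffmann-Ostenhof, T.~Kaiser, and K.~Ozeki,
\emph{Decomposing planar cubic graphs},
J. Graph Theory \textbf{88} (2018), 631--640.

\bibitem{LC}
R.~Li and Q.~Cui,
\emph{Spanning trees in subcubic graphs},
Ars Combin. \textbf{117} (2014), 411--415.

\bibitem{Lo70}
L.~Lov\'asz,
\emph{Subgraphs with prescribed valencies},
J. Combin. Theory \textbf{8} (1970), 391--416.

\bibitem{Lo80}
L.~Lov\'asz,
\emph{Matroid matching and some applications},
J. Combin. Theory Ser. B \textbf{28} (1980), 208--236.

\bibitem{LM}
K.~S. Lyngsie and M.~Merker,
\emph{Decomposing graphs into a spanning tree, an even graph, and a star forest},
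Electron. J. Combin. \textbf{26} (2019), no.~1, Paper 1.33.

\bibitem{Ma}
J.~Ma,
\emph{A proof of the 3-Decomposition Conjecture},
preprint (2026), \texttt{arXiv:2608.25385}.

\bibitem{OY}
K.~Ozeki and D.~Ye,
\emph{Decomposing plane cubic graphs},
European J. Combin. \textbf{52} (2016), 40--46.

\end{thebibliography}

\end{document}
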